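\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{a4wide}

\title{Bounded cohomology for surfaces with polyhedral cone of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\OO{\mathcal{O}}
\def\Pic{\operatorname{Pic}}
\def\Cl{\operatorname{Cl}}
\def\Sym{\operatorname{Sym}}
\newcommand{\NE}[1]{\overline{NE}(#1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

This paper determines the irregularities and Picard numbers for which
a polyhedral cone of curves forces a surface to have the bounded
cohomology property. Roughly speaking, that property says that a curve
cannot be very special unless it moves in a large linear system: the
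ratio $h^1(\OO_X(C))/h^0(\OO_X(C))$ is bounded as $C$ runs over the
curves on $X$. (Section \ref{section-bcp} has the precise
definitions.)

Hua--Li asked whether the property holds whenever the cone of curves
is spanned by finitely many curves. Laface--Li \cite{LafaceLi} showed
that the answer depends on the irregularity $q$: it is yes for $q=0$
and no for $q=2$. Their work leaves open the case $q=1$. For $q=0$ it
also leaves open whether it is enough for the cone to be rational
polyhedral; they prove this in every Picard number except $2$. We
answer both questions in the negative, and at the same time treat all
the other values of the two invariants.

\begin{theorem} \label{theorem-main}
Let $q \geq 0$ and $\rho \geq 2$ be integers, and if $q=0$ assume that
$\rho=2$. Then there is a smooth complex projective surface $X$ with
ample canonical bundle, irregularity $q$ and Picard number $\rho$,
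whose closed cone of curves is rational polyhedral, and which contains
a sequence of integral curves $C_n$ with
\begin{align*}
h^0(\OO_X(C_n))=1, \qquad h^1(\OO_X(C_n)) \rightarrow \infty, \qquad
C_n^2 \rightarrow \infty.
\end{align*}
If $q=0$ the surface is simply connected. If $q \geq 1$ its closed
cone of curves is spanned by finitely many curves.
\end{theorem}

We explain in Section \ref{section-bcp} why no pair $(q,\rho)$ can be
added to this list. Our surfaces are finite covers of surfaces $Y$
with cyclic quotient singularities. The use of a branched cover to
make $h^1$ large goes back to Koll\'ar \cite[Section 3.1]{Bauer}, and
is also the method of Laface--Li. What we need is a new supply of
curves on $Y$. We find them in the classes $nL+B$, where $L$ is nef of
square zero and $K_Y \cdot L=2B \cdot L$. Along such a line the Euler
characteristic does not grow, so there is room for infinitely many
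linear systems with exactly one member. Section
\ref{section-mainproof} deduces the theorem from the existence of
these systems.

In Section \ref{section-regular} we construct them for $q=0$, on a
weighted blowup of the plane. In Section \ref{section-irregular} we
construct them for $q \geq 1$, starting from an indecomposable ruled
surface with an involution. In Section \ref{section-deformation} we
show that the simply connected example can be deformed, keeping the
same cone of curves, to a surface which does have the bounded
cohomology property (Theorem \ref{theorem-deformation}).

\section{The bounded cohomology property} \label{section-bcp}

All varieties are defined over $\C$, and a {\it curve} is always
reduced and irreducible. Let $Y$ be a normal projective surface with
quotient singularities. For a Weil divisor $G$ on $Y$ we write
$h^i(G)$ for the dimension of $H^i(Y,\OO_Y(G))$. The {\it
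irregularity} is $q(Y)=h^1(\OO_Y)$. We write $N^1(Y)$ for the real
vector space of divisors modulo numerical equivalence $\equiv$, and
$\rho(Y)$ for its dimension.

The {\it closed cone of curves} $\NE{Y}$ is the closed convex cone in
$N^1(Y)$ generated by the classes of curves. It is {\it rational
polyhedral} if it is spanned by finitely many divisor classes. It is
{\it spanned by finitely many curves} if these can be taken to be
classes of curves.

A smooth projective surface $X$ has the {\it bounded cohomology
property} if there is a constant $c$ such that $h^1(C) \leq c \,
h^0(C)$ for every curve $C$ on $X$. We will study it through the
Riemann--Roch formula
\begin{align} \label{equation-rr}
h^1(C) = h^0(C)+h^2(C)-\chi(\OO_X)+\tfrac{1}{2}(K_X \cdot C-C^2).
\end{align}

\begin{question} \label{question}
Let $X$ be a smooth projective surface.

\quad (1) If $\NE{X}$ is spanned by finitely many curves, does $X$
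have the bounded cohomology property?

\quad (2) Is the same true if $\NE{X}$ is only assumed to be rational
polyhedral?
\end{question}
Part (1) is the question of Hua--Li; see \cite[Question
1.4]{LafaceLi}. The positive results on both parts are as follows
\cite[Theorem 1.5, Corollary 3.6]{LafaceLi}.

\begin{theorem}[Laface--Li] \label{theorem-lafaceli}
Let $X$ be a smooth projective surface with $q(X)=0$. Suppose either
that $\NE{X}$ is spanned by finitely many curves, or that $\NE{X}$ is
rational polyhedral and $\rho(X) \geq 3$. Then $X$ has the bounded
cohomology property.
\end{theorem}

Combining this with Theorem \ref{theorem-main} gives the full answer
in terms of $q$ and $\rho$.

\begin{corollary} \label{corollary-list}
Fix $q \geq 0$ and $\rho \geq 1$, and consider all smooth projective
surfaces with these invariants. Question \ref{question}(1) has a
positive answer for all of them if and only if $\rho=1$ or
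$q=0$. Question \ref{question}(2) has a positive answer for all of
them if and only if $\rho=1$, or $q=0$ and $\rho \geq 3$.
\end{corollary}
{\bf Proof:} If $\rho=1$ then $K_X \cdot C-C^2$ is bounded above. Also
$h^2(C) \leq h^0(K_X)$ by Serre duality, and $h^0(C) \geq 1$. So
(\ref{equation-rr}) gives the bounded cohomology property. The other
positive cases are Theorem \ref{theorem-lafaceli}, and the negative
cases are Theorem \ref{theorem-main}. \quad QED

\vspace{11pt}
We end this section with some history. The bounded cohomology property
appears as a conjecture in \cite[Conjecture 2.5.3]{Bauer}, and the
same survey contains Koll\'ar's example of a surface for which it
fails. Ciliberto et al.\ \cite{Ciliberto} showed that the property
implies bounded negativity, and asked which surfaces have it. Hua--Li
proved it for Mori dream surfaces, which led to their question; see
\cite[Section 1.2]{LafaceLi} for this and for work on elliptic
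surfaces and on Picard number $2$. The counterexamples of Laface--Li
\cite[Theorems 1.7 and 1.8]{LafaceLi} have Picard number $2$. They are
decomposable ruled surfaces over curves of genus at least $4$, and
double covers of such surfaces over curves of genus $2$. The curves in
those examples move in pencils. The bounded negativity conjecture, and
the bounded cohomology property for very general blowups of the plane
\cite[Conjecture 1.3]{LafaceLi}, are not affected by our results.

\section{Proof of Theorem \ref{theorem-main}} \label{section-mainproof}

In this section we reduce Theorem \ref{theorem-main} to the
construction of certain singular surfaces. The first step is to pass
from a singular surface to a smooth one without changing the
irregularity or the cone of curves. We use the following form of the
Noether--Lefschetz theorem \cite{RavindraSrinivas}.

\begin{theorem}[Ravindra--Srinivas] \label{theorem-rs}
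Let $W$ be a normal projective $3$-fold, and $\mathcal{H}$ a very
ample line bundle such that $\OO_W(K_W) \otimes \mathcal{H}$ is
globally generated. Then for a very general $X \in |\mathcal{H}|$ the
restriction map of divisor class groups $\Cl(W) \rightarrow \Cl(X)$ is
an isomorphism.
\end{theorem}

We apply it to cones over surfaces of the following kind.

\vspace{11pt}
\noindent {\bf Assumption 1:} {\it $Y$ is a normal projective surface
with cyclic quotient singularities, and there is a Weil divisor on $Y$
which generates the local class group at every singular point.}

\vspace{11pt}
\noindent Adding an ample Cartier divisor does not change local
classes, so this Weil divisor can be taken as ample as we like.

\begin{lemma} \label{lemma-cover}
Let $Y$ be as in Assumption 1, and let $A$ be an ample Weil divisor
generating all the local class groups. For every sufficiently large
and divisible $d$ there is a smooth projective surface $X$ and a
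finite morphism $\phi: X \rightarrow Y$ of degree $d$ with the
following properties.
\begin{enumerate}
\item Pullback is an isomorphism $\Cl(Y) \rightarrow \Pic(X)$. It
  identifies $\NE{Y}$ with $\NE{X}$, and one of these cones is spanned
  by finitely many curves if and only if the other is.
\item $\phi_* \OO_X(\phi^*G) \cong \bigoplus_{i=0}^{d-1} \OO_Y(G-iA)$
  for every Weil divisor $G$ on $Y$.
\item $K_X = \phi^*(K_Y+(d-1)A)$, and this divisor is ample.
\item $q(X)=q(Y)$, and $X$ has the same fundamental group as the
  smooth locus $Y_{\rm sm}$ of $Y$.
\end{enumerate}
\end{lemma}
{\bf Proof:} Let $R=\bigoplus_{m \geq 0} H^0(Y,\OO_Y(mA))$, and let
$W=\operatorname{Proj} R[w]$ with $w$ of degree $1$. This is a normal
projective $3$-fold, and the complement of its vertex is
\begin{align*}
W^\circ = \operatorname{Spec}_Y \bigoplus_{i \geq 0} \OO_Y(-iA).
\end{align*}
Over $Y_{\rm sm}$ it is the total space of the line bundle
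$\OO(A)$. That open set has complement of codimension at least $2$ in
$W$, so $\Cl(W)=\Cl(Y)$ and $\pi_1(W_{\rm sm})=\pi_1(Y_{\rm
sm})$. Near a singular point, write $Y$ analytically as $\C^2/\mu_r$
with $\mu_r$ acting freely away from the origin. There $W^\circ$ is
$(\C^2 \times \C)/\mu_r$. The action on the last factor is faithful,
because $A$ generates the local class group. So the action on $\C^3$
is free away from the origin, and $W$ has isolated singularities.

For $d$ large and divisible, $\OO_W(d)$ is a line bundle satisfying
the hypotheses of Theorem \ref{theorem-rs}. Let $X$ be a very general
member of its linear system. It is smooth, misses the vertex and the
singular points of $W$, and has an equation
\begin{align} \label{equation-cover}
w^d+s_1w^{d-1}+\cdots+s_d=0, \qquad s_i \in H^0(Y,\OO_Y(iA)).
\end{align}
So the projection $\phi: X \rightarrow Y$ is finite of degree $d$, and
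Theorem \ref{theorem-rs} gives $\Cl(Y) \cong \Pic(X)$. Both $\phi^*$
and $\phi_*$ preserve effective divisors, and $\phi_*\phi^*$ is
multiplication by $d$. Therefore $\phi^*$ identifies the cones
generated by effective divisors on the two surfaces, and also their
closures. This proves (1).

In the local charts above, the coordinate ring of the hypersurface
(\ref{equation-cover}) in $\C^2 \times \C$ is free over that of
$\C^2$, with basis $1,w,\ldots,w^{d-1}$. Taking eigenspaces for
$\mu_r$ shows that these monomials give the isomorphism in (2). Over
$Y_{\rm sm}$ the canonical class of $W^\circ$ is the pullback of
$K_Y-A$, so adjunction gives the formula in (3). The divisor is ample
once $d$ is large.

Kawamata--Viehweg vanishing and Serre duality give $h^1(-iA)=0$ for
$i>0$, so (2) implies $q(X)=q(Y)$. Finally, a general hyperplane
section of a smooth quasi-projective variety of dimension at least $3$
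has the same fundamental group as the variety \cite[Part II, Section
5.1]{GoreskyMacPherson}. So $\pi_1(X)=\pi_1(W_{\rm sm})$, which proves
(4). \quad QED

\vspace{11pt}
Now we describe the linear systems we want on $Y$. A {\it rigid
sequence} on $Y$ consists of Weil divisors $L$ and $B$, together with
effective Weil divisors $Z_n$ for infinitely many positive integers
$n$, such that:

\quad (a) $L$ is nef, $L^2=0$, and $K_Y \cdot L=2B \cdot L>0$;

\quad (b) $Z_n \equiv nL+B$ and $h^0(Z_n)=1$;

\quad (c) every component of $Z_n$ has positive intersection with $L$,
and its numerical class lies in the plane spanned by $L$ and $B$.

\noindent The first part of (c) is essential. It rules out the trivial
situation in which $L$ is effective and $Z_n$ is obtained by adding
copies of $L$ to a fixed divisor.

\begin{proposition} \label{proposition-criterion}
Let $Y$ be as in Assumption 1, and suppose $Y$ has a rigid
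sequence. Construct $X$ as in Lemma \ref{lemma-cover}, with $A \cdot
L>B \cdot L$ and $d \geq 2$. Then $X$ contains curves $C_n$ with
$h^0(C_n)=1$, $h^1(C_n) \rightarrow \infty$ and $C_n^2 \rightarrow
\infty$.
\end{proposition}
{\bf Proof:} For $i \geq 1$ we have $(Z_n-iA) \cdot L=B \cdot L-iA
\cdot L<0$. Since $L$ is nef, $h^0(Z_n-iA)=0$. So Lemma
\ref{lemma-cover}(2) gives $h^0(\phi^*Z_n)=1$, and hence $h^0(C)=1$
for every component $C$ of $\phi^*Z_n$.

By (c) and the projection formula, $\phi^*L \cdot C$ is a positive
integer for each such component. On the other hand $\phi^*L \cdot
\phi^*Z_n=d \, B \cdot L$ does not depend on $n$. So the number of
components of $\phi^*Z_n$, counted with multiplicity, is bounded. The
degree $\phi^*A \cdot \phi^*Z_n$ tends to infinity, so we can choose a
component $C_n$ with $\phi^*A \cdot C_n \rightarrow \infty$.

Lemma \ref{lemma-cover}(1) implies $C_n \equiv
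\frac{1}{d}\phi^*\phi_*C_n$. By (c) we can therefore write
\begin{align*}
C_n \equiv \phi^*(a_nL+b_nB).
\end{align*}
The number $\phi^*L \cdot C_n=d \, b_n B \cdot L$ lies between $1$ and
$d \, B \cdot L$. So $b_n \leq 1$, and $b_n$ is bounded below by a
positive constant. It follows that $a_n \rightarrow \infty$. Using (a)
and Lemma \ref{lemma-cover}(3) we get
\begin{align*}
C_n^2 &= 2d \, a_nb_n \, B \cdot L+O(1), \\
K_X \cdot C_n &= d \, a_n \left( 2B \cdot L+(d-1)A \cdot L \right)+O(1).
\end{align*}
The first line shows that $C_n^2 \rightarrow \infty$. Since $b_n \leq
1$, the two lines together give
\begin{align*}
K_X \cdot C_n-C_n^2 \geq d(d-1)(A \cdot L) \, a_n+O(1).
\end{align*}
So $h^1(C_n) \rightarrow \infty$ by (\ref{equation-rr}). \quad QED

\vspace{11pt}
The next two sections prove the following existence statements.

\begin{proposition} \label{proposition-regular}
There is a rational surface $Y$ as in Assumption 1 which has a rigid
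sequence, such that $\rho(Y)=2$, the cone $\NE{Y}$ is rational
polyhedral, and $Y_{\rm sm}$ is simply connected.
\end{proposition}

\begin{proposition} \label{proposition-irregular}
For all $q \geq 1$ and $\rho \geq 2$ there is a surface $Y$ as in
Assumption 1 which has a rigid sequence, such that $q(Y)=q$,
$\rho(Y)=\rho$, and $\NE{Y}$ is spanned by finitely many curves.
\end{proposition}

\noindent {\bf Proof of Theorem \ref{theorem-main}:} Apply Proposition
\ref{proposition-criterion} to the surface of Proposition
\ref{proposition-regular} if $q=0$, and to the surface of Proposition
\ref{proposition-irregular} if $q \geq 1$. This gives $X$ and the
curves $C_n$. The remaining properties of $X$ follow from Lemma
\ref{lemma-cover}. \quad QED

\section{A weighted blowup of the plane} \label{section-regular}

In this section we prove Proposition \ref{proposition-regular}. We
blow up $\P^2$ with weights $(1,16)$, and control the linear systems
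on the result by specialising the centre onto a smooth quartic. This
kind of specialisation is due to Nagata \cite{Nagata}, who used it for
a square number of points. Nagata-type statements for valuations like
ours were studied by Dumnicki--Harbourne--K\"uronya--Ro\'e--Szemberg
\cite{DHKRS}. We need exact dimensions as well as nefness, so we give
the whole argument.

Let $D \subset \P^2$ be a smooth quartic. For $a \geq 2$ we have
$h^0(\OO_D(a))=4a-2$. In characteristic $0$ a linear series on a curve
has only finitely many ramification points. So we can choose $p \in D$
outside a countable set, in such a way that
\begin{align} \label{equation-general}
\text{for $a \geq 2$, no nonzero section of $\OO_D(a)$ vanishes to
order $\geq 4a-2$ at $p$.}
\end{align}
Choose affine linear coordinates $x,y$ centred at $p$, with $x$ a
local parameter on $D$. Let $f$ be the equation of $D$. Let $\psi(x)$
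be the Taylor polynomial of order $15$ of the function $y$ on $D$, and
put $u=y-\psi(x)$. Then $x,u$ are coordinates on the affine plane, $u$
vanishes on $D$ to order at least $16$ at $p$, and $\partial
f/\partial u$ is nonzero at $p$. The degree of a polynomial always
means its degree in $x$ and $y$.

For $t \in \C$ let $v_t$ be the monomial valuation in the coordinates
$x$ and $u-tx^{15}$ with weights $1$ and $16$. Thus
\begin{align*}
v_t(g(x,u))=v_0(g(x,u+tx^{15})).
\end{align*}
Denote by $V_t(a,c)$ the vector space of polynomials $g$ of degree at
most $a$ with $v_t(g) \geq c$. It is the kernel of a matrix whose
entries are polynomials in $t$.

\begin{lemma} \label{lemma-special}
For every $k \geq 0$ the space $V_0(4k,16k-1)$ is spanned by
$f^k$. For every $n \geq 0$ the space $V_0(4n+1,16n+2)$ has dimension
$1$.
\end{lemma}
{\bf Proof:} We have $v_0(f)=16$. If $v_0(g) \geq c$, then the
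restriction of $g$ to $D$ vanishes to order at least $c$ at $p$. So by
(\ref{equation-general}), for $a \geq 4$ and $c \geq 4a-2$ every
element of $V_0(a,c)$ is divisible by $f$, and
\begin{align*}
V_0(a,c)=f \cdot V_0(a-4,c-16).
\end{align*}
Applying this repeatedly reduces the first space to $V_0(0,-1)$, which
consists of the constants. It reduces the second to $V_0(1,2)$, which
is spanned by the equation of the tangent line to $D$ at $p$. \quad
QED

\begin{lemma} \label{lemma-general}
For all $t$ outside a countable subset of $\C$ the following hold.
\begin{enumerate}
\item $V_t(4n+1,16n+2)$ has dimension $1$ for every $n \geq 0$.
\item $V_t(a,4a)=0$ for every $a \geq 1$.
\end{enumerate}
\end{lemma}
{\bf Proof:} The polynomials of degree at most $4n+1$ form a space of
dimension $8n^2+10n+3$. The condition $v_t(g) \geq 16n+2$ is the
vanishing of one coefficient for each pair $i,j \geq 0$ with
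$i+16j<16n+2$. The number of these pairs is
\begin{align*}
\sum_{j=0}^n \left( 16(n-j)+2 \right)=8n^2+10n+2.
\end{align*}
So the space in (1) is nonzero for every $t$. It has dimension $1$ at
$t=0$ by Lemma \ref{lemma-special}, and hence for all but finitely
many $t$.

For (2), taking fourth powers shows that it is enough to prove
$V_t(4k,16k)=0$ for all $k \geq 1$. Suppose that for some $k$ this
space is nonzero for infinitely many $t$. Then the matrix defining it
has a nonzero kernel over $\C(t)$. So there is a polynomial family
\begin{align*}
g_0+tg_1+t^2g_2+\cdots \in V_t(4k,16k)
\end{align*}
with all $g_i$ of degree at most $4k$ and $g_0 \neq 0$. By Lemma
\ref{lemma-special} we may assume $g_0=f^k$. Substitute $u+tx^{15}$
for $u$ and take the coefficient of $t$. This gives
\begin{align*}
v_0 \left( g_1+k \, x^{15}f^{k-1}\frac{\partial f}{\partial u} \right)
\geq 16k.
\end{align*}
The second summand has value exactly $15+16(k-1)=16k-1$, so
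$v_0(g_1)=16k-1$ too. But then Lemma \ref{lemma-special} says that
$g_1$ is a scalar multiple of $f^k$, so $v_0(g_1) \geq 16k$. This is a
contradiction. So each $k$ excludes only finitely many $t$. \quad QED

\vspace{11pt}
Let $Y_t \rightarrow \P^2$ be the weighted blowup of $p$ with weights
$(1,16)$ in the coordinates $x$ and $u-tx^{15}$. Write $E$ for the
exceptional curve and $H$ for the pullback of a line. The order of
vanishing along $E$ is $v_t$, so
\begin{align*}
H^0(Y_t,\OO(aH-cE))=V_t(a,c).
\end{align*}
The toric description of a weighted blowup shows that $Y_t$ has one
singular point, of type $\frac{1}{16}(1,-1)$, that $E$ generates its
local class group, and that
\begin{align*}
E^2=-\tfrac{1}{16}, \qquad K_{Y_t}=-3H+16E.
\end{align*}
So $Y_t$ satisfies Assumption 1 and has Picard number $2$. Its smooth
locus contains $\P^2 \setminus \{p\}$ as a Zariski open subset, and is
therefore simply connected.

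\vspace{11pt}
\noindent {\bf Proof of Proposition \ref{proposition-regular}:} Take
$Y=Y_t$ with $t$ as in Lemma \ref{lemma-general}, and put
\begin{align*}
L=4H-16E, \qquad B=H-2E.
\end{align*}
Then $L^2=0$, $B \cdot L=2$ and $K_Y \cdot L=4$.

I claim that $L$ is positive on every curve. First, $L \cdot E=1$. Any
other curve has class $aH-cE$ with $a \geq 1$, and Lemma
\ref{lemma-general}(2) shows that $c<4a$. So its intersection number
$4a-c$ with $L$ is positive, as claimed.

In particular $L$ is nef of square zero, so it spans one boundary ray
of $\NE{Y}$. The other is spanned by the negative curve $E$. Hence the
cone is rational polyhedral. By Lemma \ref{lemma-general}(1) the class
$nL+B=(4n+1)H-(16n+2)E$ contains a unique effective divisor
$Z_n$. Conditions (a) and (b) now hold. Condition (c) follows from the
claim, since $L$ and $B$ span $N^1(Y)$. \quad QED

\section{Ruled surfaces with an involution} \label{section-irregular}

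Here we prove Proposition \ref{proposition-irregular}. This time $L$
will be effective. As in the examples of Laface--Li, we avoid fixed
components by twisting with a line bundle on the base curve which
depends on $n$. The difference is that our ruled surface is
indecomposable. On such a surface a single well-chosen twist is
enough, which is what allows us to reach $q=1$.

Fix a smooth curve $\Delta$ of genus $q \geq 1$, distinct points
$y_1,y_2 \in \Delta$, and a line bundle $\eta$ with $\eta^2 \cong
\OO(y_1+y_2)$. Let $\pi: \Gamma \rightarrow \Delta$ be the associated
double cover, so that $\pi_*\OO_\Gamma=\OO_\Delta \oplus
\eta^{-1}$. The curve $\Gamma$ has genus $2q$. Write $\sigma$ for the
covering involution, $x_1$ for the point over $y_1$, and $\varepsilon$
for the trivial line bundle on $\Gamma$ with $\sigma$ acting by $-1$.

For a line bundle $P$ on $\Delta$, give $\pi^*P(x_1)$ its natural
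action of $\sigma$. An invariant rational function has even order at
$x_1$, and an anti-invariant one has odd order. Therefore
\begin{align} \label{equation-invariants}
\begin{split}
H^i(\Gamma,\pi^*P(x_1))^\sigma &= H^i(\Delta,P), \\
H^i(\Gamma,\pi^*P(x_1) \otimes \varepsilon)^\sigma &= H^i(\Delta,P \otimes \tau),
\end{split}
\end{align}
where $\tau=\eta^{-1}(y_1)$ has degree $0$.

Choose $\lambda \in \Pic^0(\Delta)$ so that $\lambda^j$ and $\lambda^j
\otimes \tau$ are nontrivial for all $j \neq 0$. This excludes only
countably many $\lambda$. Put $N=\pi^*\lambda \otimes
\varepsilon$. The space
\begin{align*}
H^1(\Gamma,N^{-1})^\sigma=H^1(\Delta,\lambda^{-1} \otimes \eta^{-1})
\end{align*}
has dimension $q>0$. So there is a $\sigma$-equivariant extension
\begin{align} \label{equation-extension}
0 \rightarrow \OO_\Gamma \rightarrow V \rightarrow N \rightarrow 0
\end{align}
which does not split, even after forgetting the action.

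Let $h: S=\P(V) \rightarrow \Gamma$ be the ruled surface of
$1$-dimensional quotients of $V$, and $F$ the numerical class of a
fibre. The subbundle $\OO_\Gamma$ gives a section of $\OO_S(1)$. Its
zero divisor $D$ is a section of $h$ with normal bundle $N$. Thus
\begin{align} \label{equation-numbers}
D^2=0, \qquad D \cdot F=1, \qquad K_S \cdot D=4q-2.
\end{align}
At each of its two fixed points on $\Gamma$, the involution acts on
the fibre of $V$ with eigenvalues $1$ and $-1$. So it acts on $S$ with
exactly four fixed points.

\begin{lemma} \label{lemma-meets}
Every curve $C \neq D$ on $S$ has $D \cdot C>0$.
\end{lemma}
{\bf Proof:} The argument is the standard one for a nonsplit
extension. Suppose $C$ is disjoint from $D$. Then its normalisation
$\tilde{C}$ has a finite map $\nu$ to $\Gamma$. The composite
$\OO_{\tilde{C}} \rightarrow \nu^*V \rightarrow \OO_S(1)|_{\tilde{C}}$
vanishes nowhere, so (\ref{equation-extension}) splits on
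$\tilde{C}$. But the trace map shows that $H^1(\Gamma,N^{-1})
\rightarrow H^1(\tilde{C},\nu^*N^{-1})$ is injective. So
(\ref{equation-extension}) splits on $\Gamma$, a contradiction. \quad
QED

\begin{lemma} \label{lemma-twist}
For every even $n \geq 2$ there is an equivariant line bundle $G_n
\equiv nD+(2q-1)F$ on $S$ such that $H^0(S,G_n)^\sigma$ has dimension
$1$, and is spanned by a section which does not vanish identically on
$D$.
\end{lemma}
{\bf Proof:} Let $\Theta \subset \Pic^{q-1}(\Delta)$ be the theta
divisor, consisting of the effective classes. (For $q=1$ it is a
point.) It is irreducible, and its general point has $h^0=1$. Since it
defines a principal polarisation, it is not preserved by any nonzero
translation. By our choice of $\lambda$ we can therefore find $\theta
\in \Theta$ with $h^0(\theta)=1$, such that none of the bundles
\begin{align*}
\theta \otimes \lambda^{j-n}, \qquad \theta \otimes \lambda^{j-n}
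\otimes \tau \qquad (0 \leq j<n)
\end{align*}
has a section. These bundles have degree $q-1$, so they have no $H^1$
either.

Put $M=\pi^*(\theta \otimes \lambda^{-n})(x_1)$, which has degree
$2q-1$, and $G_n=\OO_S(n) \otimes h^*M$. The bundle $\Sym^{n-1}V
\otimes M$ has an equivariant filtration with quotients $M \otimes
N^j$ for $0 \leq j<n$. By (\ref{equation-invariants}) and the choice
of $\theta$, none of these quotients has any invariant
cohomology. Hence $G_n(-D)$ has no invariant cohomology. So
restriction to $D$ is an isomorphism
\begin{align*}
H^0(S,G_n)^\sigma \cong H^0(\Gamma,M \otimes N^n)^\sigma.
\end{align*}
Since $n$ is even, (\ref{equation-invariants}) identifies the
right-hand side with $H^0(\Delta,\theta)$, which has dimension
$1$. \quad QED

\vspace{11pt}
Write $\tilde{Z}_n$ for the zero divisor of this section. Each
$\tilde{Z}_n$ meets $D$ in a finite set. So we can choose $\rho-2$
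distinct free orbits of $\sigma$ on $D$ which avoid all of the
$\tilde{Z}_n$. Let $S'$ be the blowup of $S$ in these $2\rho-4$
points, with exceptional curves $E_j$. We keep the names $D$, $F$ and
$\tilde{Z}_n$ for the pullbacks to $S'$.

\begin{lemma} \label{lemma-cone}
The cone $\NE{S'}$ is spanned by the classes $D'=D-\sum_j E_j$, $F$,
$E_j$ and $F-E_j$, each of which is the class of a curve.
\end{lemma}
{\bf Proof:} The points we blew up lie on a section, hence in distinct
fibres. So the listed classes are those of curves. Let $C \equiv
aD+bF-\sum_j m_jE_j$ be any other curve. Intersecting with $F$, $E_j$
and $D'$ gives $a \geq 0$, $m_j \geq 0$ and $b \geq \sum_j m_j$. So
\begin{align*}
C \equiv aD'+a\sum_j E_j+\Big( b-\sum_j m_j \Big)F+\sum_j m_j(F-E_j)
\end{align*}
is a nonnegative combination of the listed classes. \quad QED

\vspace{11pt}
\noindent {\bf Proof of Proposition \ref{proposition-irregular}:} The
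involution lifts to $S'$, still with four fixed points. Let
$Y=S'/\sigma$, a surface with four nodes. The quotient map is \'etale
in codimension $1$. So $K_Y$ pulls back to $K_{S'}$, and Weil divisor
classes on $Y$ correspond to equivariant line bundles on $S'$, with
sections corresponding to invariant sections. The class corresponding
to $\varepsilon$ generates the local class group at each node, so $Y$
satisfies Assumption 1.

We have $H^1(Y,\OO_Y)=H^1(\Gamma,\OO_\Gamma)^\sigma$, so $q(Y)=q$. The
space $N^1(Y)=N^1(S')^\sigma$ has a basis consisting of $D$, $F$ and
the $\rho-2$ classes $E_j+\sigma E_j$, so $\rho(Y)=\rho$. The cone
$\NE{Y}$ is spanned by the images of the curves in Lemma
\ref{lemma-cone}.

Let $L$, $B$ and $Z_n$ be the Weil divisors on $Y$ whose pullbacks are
$D$, $(2q-1)h^*(x_1)$ and $\tilde{Z}_n$. Intersection numbers on $Y$
are half of those on $S'$. Since $D$ is nef, condition (a) follows
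from (\ref{equation-numbers}). Condition (b) follows from Lemma
\ref{lemma-twist}. Every component of $\tilde{Z}_n$ is disjoint from
the $E_j$, so its class lies in the span of $D$ and $F$. It comes from
a curve on $S$ other than $D$, so it has positive intersection with
$D$ by Lemma \ref{lemma-meets}. This gives (c). \quad QED

\section{Deformations} \label{section-deformation}

Laface--Li found a family of surfaces with $q=\rho=2$ in which the
cone of curves is constant but the bounded cohomology property is not
\cite[Corollary 1.9]{LafaceLi}. There the property depends on whether
a point of the Picard variety is torsion. We conclude by showing that
the property can also change in a family with no Picard variety at
all.

\begin{theorem} \label{theorem-deformation}
There is a smooth projective family of simply connected surfaces over
an irreducible base, with two fibres $X$ and $X_0$ of Picard number
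$2$, such that the family identifies $\NE{X}$ with $\NE{X_0}$, and
$X_0$ has the bounded cohomology property while $X$ does not.
\end{theorem}
{\bf Proof:} We use the surfaces $Y_t$ of Section
\ref{section-regular}. They are the fibres of a weighted blowup of
$\P^2 \times \C$, and this family is analytically locally
trivial. Fix $t_1$ as in Lemma \ref{lemma-general}. On $Y_0$ the
proper transform of the quartic is a curve of class $L=4H-16E$. It has
square zero, so it is nef. Hence $\NE{Y_0}$ and $\NE{Y_{t_1}}$ are
both spanned by $E$ and $L$, and on $Y_0$ both classes are represented
by curves.

Put $A=2H-E$. It generates the local class group, and $A \cdot L=7>B
\cdot L$. The classes $A$ and $A-K=5H-17E$ are positive on $E$ and
$L$. So they are ample on $Y_t$ for all $t$ in a Zariski open set $U$
containing $0$ and $t_1$. By Kawamata--Viehweg vanishing, for each $i
\geq 1$ the spaces $H^0(Y_t,\OO(iA))$ form a vector bundle over $U$.

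Choose $d$ suitable for Lemma \ref{lemma-cover} on both $Y_0$ and
$Y_{t_1}$. The equations (\ref{equation-cover}) are then parametrised
by the total space of a vector bundle over $U$, which is
irreducible. Those which define a smooth surface avoiding the singular
points of the cone form an open subset, and over it we get a smooth
projective family. Let $X_0$ and $X$ be very general members lying
over $0$ and $t_1$.

By Lemma \ref{lemma-cover} both surfaces are simply connected of
Picard number $2$. Their cones of curves are spanned by the pullbacks
of $E$ and $L$, and these classes are defined on the whole family. The
cone of $X_0$ is spanned by curves, so $X_0$ has the bounded
cohomology property by Theorem \ref{theorem-lafaceli}. The surface $X$
does not, by Proposition \ref{proposition-criterion}. \quad QED

\end{document}
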